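\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\title{Flat Cyclotomic Polynomials: The Last Congruence Forces the Others}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
A polynomial is \emph{flat} if its coefficients lie in $\{-1,0,1\}$, and the cyclotomic polynomial $\Phi_n(x)$ has \emph{order} $k$ if $n$ has $k$ distinct odd prime factors. We classify, in every order, the flat polynomials $\Phi_{nt}(x)$ in which $n$ is odd and squarefree and $t\equiv\pm1\pmod n$ is an odd prime. Nothing is assumed about the primes dividing $n$.

In Theorem \ref{four} we show that if $p<q<r<s$ and $s\equiv\pm1\pmod{pqr}$, then $\Phi_{pqrs}(x)$ is flat exactly when $q\equiv-1\pmod p$ and $r\equiv\pm1\pmod{pq}$. In Theorem \ref{five} we show that $\Phi_{nt}(x)$ is never flat if its order is five or more. Elder treated orders four and five when every prime from the third on is $\pm1$ modulo the product of the smaller ones.
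\end{abstract}

\section{Introduction}

The $n$th cyclotomic polynomial is given for $n>1$ by
\[\Phi_n(x)=\prod_{d\mid n}(1-x^d)^{\mu(n/d)}.\]
Whether it is flat depends only on the odd primes dividing $n$. We therefore take $n>1$ odd and squarefree throughout, and all primes odd.

Orders one and two are always flat. In order three, Kaplan \cite{Kap07} extended work of Bachman \cite{Bach06} by proving that $\Phi_{pqr}(x)$ is flat whenever $r\equiv\pm1\pmod{pq}$. He later found the first infinite flat family of order four \cite{Kap10}. He suggested that every flat $\Phi_{pqrs}(x)$ with $p<q<r<s$ satisfies
\begin{equation}q\equiv-1\pmod p,\qquad r\equiv\pm1\pmod{pq},\qquad s\equiv\pm1\pmod{pqr},\label{chain}\end{equation}
and raised the question of flatness in order five. It remains unknown even whether flat cyclotomic polynomials have bounded order; see \cite{Bach26}, and the survey \cite{Sanna} for background. The closest earlier results are due to Elder.

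\begin{thm}[Elder {\cite[Section 9]{Elder}}]\label{elder}
If $p<q<r<s$ satisfy the last two congruences of \eqref{chain}, then $\Phi_{pqrs}(x)$ is flat if and only if they satisfy the first.
\end{thm}

Elder also proved that $\Phi_{pqrst}(x)$ is not flat when the last two congruences of \eqref{chain} hold and $t\equiv\pm1\pmod{pqrs}$. He conjectured that \eqref{chain} is necessary in order four and that nothing of order five is flat \cite[Sections 9--10]{Elder}.

We prove both conjectures assuming only the congruence on the largest prime, and we extend the second to all higher orders. We do not remove this last congruence, so the unconditional conjectures remain open.

The method is to arrange the coefficients of $\Phi_{nt}(x)$ in rows whose sums are known exactly. Flatness forces certain rows to have constant sign, and a row of constant sign with sum $0$ or $1$ is almost determined. Section 2 sets this up, and Sections 3 and 4 examine the rows when $n$ has two and three prime factors. Section 5 treats order four and Section 6 all higher orders.

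\section{General Setup}

Write $F[i]$ for the coefficient of $x^i$ in a power series $F$. Put
\[P_n(x)=\prod_{d\mid n}(1-x^d)^{\mu(d)},\qquad Q_n(x)=1/P_n(x).\]
Thus $\Phi_n$ is $P_n$ in even order and $Q_n$ in odd order. For a prime $\ell\nmid n$,
\begin{equation}P_{n\ell}(x)=P_n(x)Q_n(x^\ell),\qquad Q_{n\ell}(x)=Q_n(x)P_n(x^\ell).\label{addprime}\end{equation}

\begin{defn}
For $N\ge1$, the $N$th \emph{row} of $n$, read forwards and backwards, is
\[T^n_N(l)=\sum_{i\le l}P_n[i]Q_n[N-i],\qquad R^n_N(j)=T^n_N(N-1-j)=-\sum_{i\le j}Q_n[i]P_n[N-i].\]
These are sequences on $\Z$ supported in $[0,N)$. We call $n$ \emph{tame} if all its rows are flat. The \emph{mass} of a sequence is the sum of its entries. A \emph{unit} is a sequence $\delta_a$ equal to $1$ at $a$ and $0$ elsewhere.
\end{defn}

Inequalities between sequences are entrywise. We will constantly use two remarks. A nonnegative integer sequence vanishes if it has mass $0$, and is a unit if it has mass $1$. Any restriction of a unit is nonnegative and has mass $0$ or $1$.

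\begin{prop}\label{basic}
Let $W_N$ denote $T^n_N$ if $\mu(n)=1$, and $R^n_N$ if $\mu(n)=-1$.
\begin{enumerate}[(i)]
\item Row $N$ has mass $\gamma_n(N)=\prod_{\ell\mid(n,N)}(1-\ell)$, the product being over primes.
\item $W_N$ is supported in $[0,\varphi(n))$ and depends only on $N$ modulo $n$, so it is defined for all $N\in\Z$. On that interval $W_0=\mu(n)$. Moreover $W_{-N}(k)=W_N(\varphi(n)-1-k)$, which we call \emph{reflection}.
\item If $t\equiv\pm1\pmod n$ is prime, then $\Phi_{nt}(x)$ is flat if and only if $n$ is tame.
\end{enumerate}
\end{prop}
\begin{proof}
The mass is $\sum_i(N-i)P_n[i]Q_n[N-i]=(xQ_n'/Q_n)[N]=\sum_{d\mid(n,N)}\mu(d)d$. This proves (i).

The polynomial $(1-x^n)/\Phi_n(x)$ is antireciprocal of degree $n-\varphi(n)$. Hence the coefficients of $1/\Phi_n$ extend to an $n$-periodic function $\psi$ on $\Z$ which vanishes on $(-\varphi(n),0)$ and satisfies $\psi(-\varphi(n)-i)=-\psi(i)$. We have
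\[W_N(k)=\mu(n)\sum_{i\le k}\Phi_n[i]\psi(N-i),\]
and the complete sum is zero. This gives (ii); for reflection, pass to the terms $i>k$ and replace $i$ by $\varphi(n)-i$.

Finally, expand $\Phi_{nt}(x)=\Phi_n(x^t)/\Phi_n(x)$, as in \cite{Kap07,Elder}. For $0\le j<t$,
\begin{equation}\Phi_{nt}[kt+j]=\sum_{i\le k}\Phi_n[i]\psi(j+(k-i)t)=\begin{cases}\mu(n)W_{j+k}(k)&t\equiv1,\\-\mu(n)W_{k-j-\varphi(n)}(k)&t\equiv-1.\end{cases}\label{coeff}\end{equation}
As $t$ and $n$ are odd, $t>n$. So $j$ covers all residues modulo $n$, and (iii) follows.
\end{proof}

To compare orders, let $m>1$ divide $n$, and put $U=P_n/P_m$ and $V=1/U$. Substituting $P_n=UP_m$ and $Q_n=VQ_m$ in the definition gives
\begin{align}
T^n_N(l)&=\sum_{e\le l}U[e]V[N-e]+\sum_{e+f<N}U[e]V[f]\,T^m_{N-e-f}(l-e),\label{prodT}\\
R^n_N(j)&=-\sum_{f\le j}V[f]U[N-f]+\sum_{e+f<N}U[e]V[f]\,R^m_{N-e-f}(j-f).\label{prodR}
\end{align}
In each line the first sum collects the terms with $e+f=N$.

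\begin{lem}\label{next}
Let $\ell$ be a prime factor of $n$ other than the least, and let $m$ be the product of the smaller ones. Rows $N<\ell$ of $n$ and $m$ agree. If $n$ is tame, then row $\ell$ of $m$ is a unit.
\end{lem}
\begin{proof}
Modulo $x^{\ell+1}$ we have $P_n\equiv P_m+x^\ell$ and $Q_n\equiv Q_m-x^\ell$. This gives the first claim, and $T^n_\ell=T^m_\ell-1$ on $[0,\ell)$. So tameness forces $T^m_\ell\ge0$, and this row has mass $1$.
\end{proof}

\section{Binary Cyclotomic Polynomials}

Fix primes $p<q$. From now on $P,Q,T_N,\gamma$ refer to $pq$, and $\varphi$ alone means $(p-1)(q-1)$. Let $\chi$ be the indicator function of the semigroup generated by $p$ and $q$. Define the \emph{index} $\iota(z)\in[0,p)$ by $z\equiv\iota(z)q\pmod p$. Then $\chi(z)=1$ exactly when $z\ge\iota(z)q$, and the last zero of $\chi$ is at $\varphi-1$. It is classical (see \cite{Moree}) that
\[P(x)=(1-x)\sum_z\chi(z)x^z,\qquad Q(x)=\frac{(1+x+\dotsb+x^{p-1})(1-x^q)}{1-x^{pq}}.\]
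In particular, for $0\le i<q$, $P[i]$ is $1$ if $i\equiv0\pmod p$, is $-1$ if $i\equiv1\pmod p$, and is $0$ otherwise. Summing a row from its far end gives, for $N\ge1$,
\begin{equation}T_N(l)=\begin{cases}\chi(l)-\chi(N)&N-p\le l\le N,\\\chi(N-p)-\chi(N)&N-q\le l\le N-p,\\\chi(N-p)-\chi(N)+\chi(N-q)-\chi(l)&N-q-p\le l\le N-q.\end{cases}\label{binary}\end{equation}
For $0<N<q$ it follows that $T_N=\delta_{p\lfloor N/p\rfloor}$ if $p\nmid N$. If $p\mid N$, then $T_N$ is $-1$ on $(N-p,N)$ and $0$ elsewhere.

\begin{defn}
A \emph{cell} is a maximal run of consecutive integers in $(-q,q)$ containing no multiple of $p$. An integer \emph{lies in} a cell if it is congruent to one of its members modulo $pq$.
\end{defn}

\begin{lem}\label{cells}
$T_N$ is a unit if and only if $N$ lies in a cell. Two such rows are equal if and only if the cells are equal.
\end{lem}
\begin{proof}
Suppose $T_N$ is a unit. Its mass shows that $(N,pq)=1$, and by reflection we may take $0<N<pq/2$. If $\chi(N)=1$, then \eqref{binary} gives $\chi=1$ on $[N-p,N]$, and hence on $[N-p,\infty)$. This makes $N\ge\varphi+p>pq/2$. So $\chi(N)=0$, and also $\chi(N-p)=\chi(N-q)=0$. If $N>q$, the multiple $l$ of $p$ in $(N-q-p,N-q]$ has $T_N(l)=-1$. Therefore $N<q$.

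Conversely, the positive cells give units at distinct multiples $ip$ of $p$. Their negatives give units at the points $\varphi-1-ip$, which are not multiples of $p$.
\end{proof}

\begin{lem}\label{twomasses}
A sum of two values of $\gamma$ is never $0$ or $1$. If $p\ge5$, the same holds for three values.
\end{lem}
\begin{proof}
The values are $1,1-p,1-q,\varphi$. Let $2\le h<p$. A sum of $h$ values that includes $\varphi$ is at least $(p-h)(q-1)$. Any other such sum is $h$ or is at most $h-p$.
\end{proof}

\section{Ternary Cyclotomic Polynomials}

Let $r>q$ be a prime lying in a cell, so that $r>pq-q>\varphi$, and put $m=pqr$. Define
\[\Theta_N=\sum_{ir<N}P[i]\,T_{N-ir},\qquad\theta_N(j)=\Theta_N(N-1-j).\]
Both vanish for $N\le0$, and $\theta_N$ is supported in $[N-\varphi,N)\cap[0,N)$. Note that
\begin{equation}\Theta_N=T_N\quad(0<N\le r),\qquad\Theta_N=T_N-T_{N-r}\quad(r<N\le pr).\label{theta}\end{equation}
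Equation \eqref{prodT} with $U=Q(x^r)$, read backwards, becomes
\begin{equation}R^m_N=B_N+\sum_{a\ge0}Q[a]\,\theta_{N-ar},\label{ternary}\end{equation}
where $B_{gr}(j)=-T_g(\lfloor j/r\rfloor)$ and $B_N=0$ if $r\nmid N$. We call the $\theta_{N-ar}$ with $0\le a<p$ \emph{pieces} of the row. They occur with coefficient $1$, and all terms of the sum over $a$ have disjoint supports.

\begin{lem}\label{rpm1}
If $R^m_{pr}$ is flat, then $r\equiv\pm1\pmod{pq}$.
\end{lem}
\begin{proof}
We have $B_{pr}=1$ on $[r,pr)$. For $2\le f<p$ the piece $\theta_{fr}$ is supported there, so it is nonpositive. Its mass is $\gamma(fr)-\gamma((f-1)r)=0$, so it vanishes. Thus $T_r=T_{2r}=\dotsb=T_{(p-1)r}$. By Lemma \ref{cells}, the numbers $r,2r,\dotsc,(p-1)r$ lie in one cell, where they form a nonconstant arithmetic progression. A cell has at most $p-1$ members, so the common difference is $\pm1$.
\end{proof}

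\begin{lem}\label{ternaryunit}
Suppose that $0<N<(p-1)qr$ and that $R^m_N$ is a unit. Then $N=kr+\rho$ with $k\le p-2$ and $0<\rho<r$, and $\rho,\rho+r,\dotsc,N$ lie in one cell.
\end{lem}
\begin{proof}
The mass shows that $(N,m)=1$. Let $k=\lfloor N/r\rfloor$. For $1\le j\le p$, the pieces with $a<j$ have total mass
\[M_j=\sum_{g=0}^k\bigl(\chi(g)-\chi(g-j)\bigr)\gamma(N-gr)\in\{0,1\}.\]
In $M_p$ only the $h=\lfloor k/q\rfloor+1\le p-1$ terms with $q\mid g$ survive. None of their arguments is divisible by $q$, and at most one is divisible by $p$. So $M_p$ is $h$ or $h-p$, which forces $h=1$ and $k<q$.

For $j<p$, $M_j$ is now the sum of $\gamma(N-gr)$ over $g\equiv0$ minus the sum over $g\equiv j\pmod p$. Let $n_j$ count the $g\in[0,k]$ with $g\equiv j$, so that $n_0-n_j\in\{0,1\}$. Choose $j_0\in[1,p)$ with $p\mid N-j_0r$.

At most one $g\in[0,k]$ has $q\mid N-gr$. Such a $g$ must be $j_0$ modulo $p$, since otherwise some $j\ne j_0$ would give $M_j=n_0-n_j\pm q$. If $j_0\le k$, then either
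\[M_{j_0}=n_0+(p-1)n_{j_0}\ge p\quad\text{or}\quad M_{j_0}=n_0+(p-1)n_{j_0}-(p-1)q<0,\]
the last because $pn_0\le k+p<2q$. Hence $k<j_0$, and every $N-gr$ with $0\le g\le k$ is prime to $pq$. By \eqref{theta}, the pieces with $a<k$ have mass $0$ and so vanish. Thus $T_N=T_{N-r}=\dotsb=T_\rho$ is a unit, and Lemma \ref{cells} applies.
\end{proof}

\section{Quaternary Cyclotomic Polynomials}

\begin{thm}\label{four}
Let $p<q<r<s$ be odd primes with $s\equiv\pm1\pmod{pqr}$. Then $\Phi_{pqrs}(x)$ is flat if and only if $q\equiv-1\pmod p$ and $r\equiv\pm1\pmod{pq}$.
\end{thm}
\begin{proof}
If $\Phi_{pqrs}(x)$ is flat, then $pqr$ is tame. Lemmas \ref{next} and \ref{cells} put $r$ in a cell, and Lemma \ref{rpm1} gives $r\equiv\pm1\pmod{pq}$. Theorem \ref{elder} supplies the remaining congruence and the converse.
\end{proof}

By Dirichlet's theorem and Proposition \ref{basic}(iii), the same two congruences characterize the tame products $pqr$.

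\section{Quinary and Higher Order Cyclotomic Polynomials}

\begin{thm}\label{five}
Let $n$ be odd and squarefree with at least four prime factors, and let $t\equiv\pm1\pmod n$ be prime. Then $\Phi_{nt}(x)$ is not flat.
\end{thm}

The proof takes four subsections. Suppose that $n$ is tame. Let $p<q<r<s<u$ be its five smallest prime factors, with $u=\infty$ if there are only four, and let $m=pqr$. By Lemma \ref{next}, $r$ lies in a cell and $R^m_s$ is a unit. Also, the rows $N<u$ of $ms$ are flat, and row $u$ of $ms$ is a unit when $u$ is finite.

\subsection{The fourth prime is large}

\begin{prop}\label{slarge}
We have $s>(p-1)qr$.
\end{prop}
\begin{proof}
Suppose not, and let $k=\lfloor s/r\rfloor$. By Lemma \ref{ternaryunit}, $1\le k\le p-2$, and there are integers $b\equiv s$ and $w\equiv r\pmod{pq}$ such that $b,b-w,\dotsc,b-kw$ belong to one cell. In particular $0<|w|<p$, $r\ge pq+w$, and $r+s<pr$.

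Apply \eqref{prodT} to $pq\mid ms$, where $V\equiv(1-x^r)(1-x^s)\pmod{x^{pr}}$. Put
\[\Lambda_N=T_N-T_{N-r}-T_{N-s}+T_{N-r-s},\]
omitting terms whose subscripts are not positive. For $N<pr$,
\begin{equation}T^{ms}_N=V[N]+\Lambda_N\quad\text{on }[0,\varphi).\label{firstblock}\end{equation}

\emph{Step 1: $u>r+s$.} Otherwise $\Lambda_u$ has mass $1-\gamma(u-r)-\gamma(u-s)\in\{0,1\}$, contrary to Lemma \ref{twomasses}.

\emph{Step 2: $b$ and $w$ have opposite signs, and $|b|+k|w|<p$.} There is an $N\in(s,r+s)$ with $N\equiv r\pmod{pq}$. Indeed, if $b<0$ take $N-s=w-b<q$, and if $b>0$ take $N-s=pq+w-b<r$. Then \eqref{firstblock} gives $T_w-T_0-T_{w-b}\ge-1$ on $[0,\varphi)$, so $T_{w-b}\le T_w$. Both are units, so $w-b$ is in the cell of $w$. The cell of $b$ is thus the negative of the cell of $w$. It contains $b-kw$, and the claim follows.

\emph{Step 3: $|b|\ne|w|$.} Taking $N=r+s$ in \eqref{firstblock} gives $T_{r+s}\le T_r+T_s$. Hence $\gamma(b+w)\le2$, so $b+w\ne0$. Step 2 now yields $k\le p-3$. Therefore $p\ge5$ and $s+2r<pr$.

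\emph{Step 4: $u>s+2r$.} Suppose $r+s<u<s+2r$. The prime $u$ is not in the semigroup generated by $r$ and $s$, so $T^{ms}_u(l)=\sum_eU[e]\Lambda_{u-e}(l-e)$.

If $s-r\ge\varphi$, the restriction to $l<r+\varphi$ consists of the terms $e=0,r$. Its mass is $1-\gamma(u-s)-\gamma(u-2r)$.

If $s-r<\varphi$, then $s-r=b-w<p$, and $s+\varphi\le2r$. The restriction to $l<2r$ consists of the terms $e=0,r,s$. Its mass is
\[1-\gamma(u-2r)-\gamma(u-r-s)-\gamma(u-2s),\]
with the last term omitted if $u<2s$. Both cases contradict Lemma \ref{twomasses}.

\emph{Step 5.} Taking $N=r+s+z$ in \eqref{firstblock}, we conclude that
\begin{equation}T_z-T_{z+w}-T_{z+b}+T_{z+w+b}\quad\text{is flat for }0<z<r.\label{second}\end{equation}
The four subscripts are distinct and differ by less than $p$, so their indices are distinct points of the circle $\Z/p\Z$. Call these points positive or negative according to the signs in \eqref{second}. One reflection of the circle exchanges the two positive points and also the two negative points. It preserves each arc between the positive points, so the negative points lie on the same arc.

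Changing $z$ rotates the four points. We can therefore arrange that the positive indices are $0$ and $J$, with $1\le J\le p-3$, and that the negative indices exceed $J$. Adding a multiple of $p$ to $z$, we make the subscript of index $J$ equal to $Jq$. All four subscripts now lie in $(Jq-p,Jq+p)\subset(0,r)$. So $\chi$ is $1$ at the positive ones and $0$ at the negative ones. If $l$ is the least of the four, the first line of \eqref{binary} shows that \eqref{second} has the entry $-2$ at $l$, a contradiction.
\end{proof}

\subsection{A vanishing sum of rows}

Since $s>m/2$, the rows $N\le m/2$ of $m$ are flat, so $m$ is tame by Proposition \ref{basic}(ii). Section 5 now gives
\[q\equiv-1\pmod p,\qquad r\equiv\ep\pmod{pq},\qquad\ep=\pm1.\]
By parity, $q\ge2p-1$ and $r\ge2pq-1$.

From now on write $R_N=R^m_N$, $\Gamma=\gamma_m$ and $D=\varphi(m)$, so that $s>D$. Apply \eqref{prodR} to $m\mid ms$, with $U=Q_m(x^s)$ and $V=P_m(x^s)$. Call the restriction of a row to $[fs,fs+D)$, translated to $[0,D)$, its \emph{block} $f$. For $N<(q+1)s$, block $f$ of $R^{ms}_N$ is
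\begin{equation}c+P[f]\sum_{(a+f)s<N}Q[a]\,R_{N-(a+f)s},\label{block}\end{equation}
where the constant $c$ is $-T_{N/s}(f)$ if $s\mid N$ and $0$ otherwise. When $s\nmid N$, the row vanishes outside its blocks.

\begin{lem}\label{sums}
Sum $\Gamma$ over $h$ consecutive terms of a progression of difference $s$, where $1\le h\le p$. If all terms are prime to $qr$, the sum is $h-p$ or $h$ according as one is divisible by $p$ or not. Otherwise its absolute value is at least $2$.
\end{lem}
\begin{proof}
The corresponding sum of $\gamma_p$ is as described, and has absolute value at most $p-1$. At most one term is divisible by $q$, and at most one by $r$. A term divisible by $q$, by $r$, or by both alters the sum by $-q$, $-r$, or $qr-q-r$ times its value of $\gamma_p$. Since $r-(p-1)q>q$, the total alteration, if there is such a term, has absolute value at least $q\ge2p-1$.
\end{proof}

\begin{lem}\label{relation}
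We have $u>2s$. There is an $N$ such that $\sum_{a=0}^{p-1}R_{N-as}=0$ and all $p$ subscripts are prime to $qr$. If $u<qs$, we may take $N=u$.
\end{lem}
\begin{proof}
Suppose $u<qs$, and let $k=\lfloor u/s\rfloor$. Block $1$ of the unit $R^{ms}_u$ is $-\sum_{a=1}^{\min(k,p)}R_{u-as}$. By Lemma \ref{sums}, these subscripts are prime to $qr$ and $k\ge p-1$. Block $0$ is then $\sum_{a<p}R_{u-as}$. It has mass $0$, so it vanishes.

If $u>qs$, row $qs$ is flat. Its block $1$ is $1-\sum_{a<p}R_{(q-1-a)s}$, because $T_q(1)=-1$. The sum is therefore nonnegative, and it has mass $0$.
\end{proof}

\subsection{The residue of the fourth prime}

\begin{prop}\label{residue}
We have $p=3$ and $s\equiv\pm1\pmod m$.
\end{prop}
\begin{proof}
Let $s\equiv\pm\sigma\pmod m$ with $0<\sigma<m/2$. Then $R_\sigma$ is a unit, so $\sigma=kr+\rho$ as in Lemma \ref{ternaryunit}. Block $0$ of row $2s$, and of the rows between $s$ and $2s$, gives for either sign
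\begin{gather}
R_\sigma+R_{2\sigma}\ge0,\label{double}\\
R_M+R_{M-\sigma}\quad\text{is flat for }0<M<m-\sigma.\label{pair}
\end{gather}
By \eqref{double}, every piece of $R_{2\sigma}$ has mass at least $-1$. Also, $\theta_{fr}=0$ for $2\le f<p$, so \eqref{ternary} gives
\begin{equation}R_{gr}=\theta_r-1\ \text{ on }[0,r)\quad(1\le g<p),\qquad R_{pr}=1\ \text{ on }[r,pr-\varphi).\label{plateau}\end{equation}

\emph{Step 1: $(r-\rho,pq)$ is $1$ or $pq$.} Take $M=(k+1)r$ in \eqref{pair}. By \eqref{plateau}, $\theta_r+\theta_{r-\rho}\ge0$. Hence $\gamma(r-\rho)\ge-1$, as claimed.

\emph{Step 2: if $d=\min(\rho,r-\rho)$ is less than $\varphi$, then $d<q$ and $2d\equiv-1\pmod p$.} Both $\rho$ and $r-\rho$ are congruent modulo $pq$ to integers in $[-q,q]$, and $\varphi<pq-q$. So $d\le q$, and Step 1 excludes equality.

Let $S(M)=\sum_{i\le M}P_m[i]=\sum_aQ[a]\chi(M-ar)$. Then
\begin{equation}R_M(j)=S(M-j-1)-S(M)\qquad(0\le j<p,\ M>-q).\label{S}\end{equation}
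For $M\le0$ this holds because the periodic extension of $P_m[\,\cdot\,]$ vanishes on $(-D,0)$. Let $hr$ be the multiple of $r$ nearest $\sigma$, so $h<p$, and let $e=\min(\sigma,hr)$. For $-p\le z\le pq$,
\[S(e+z)+S(e+z-\sigma)=h+\chi(z)+\chi(z-d).\]

Consider the first $p$ terms of the increasing sequence $0,d,q,q+d,2q,\dotsc$. Suppose two are congruent modulo $p$, and let $z$ be the larger. Then $\chi(z)+\chi(z-d)=2$. Some class modulo $p$ is missed by all $p$ terms, so this function is $0$ at some point of $(z-p,z)$. That contradicts \eqref{pair} at $M=e+z$. The indices $0,\dotsc,\frac{p-1}2$ and $\iota(d),\dotsc,\iota(d)+\frac{p-3}2$ are therefore distinct modulo $p$. Hence $\iota(d)=\frac{p+1}2$ and $2d\equiv q\equiv-1$.

\emph{Step 3: $\sigma=1$ or $\rho\equiv\ep\pmod{pq}$.} Choose $f_0\in[0,p)$ with $p\mid\rho+f_0\ep$. Cells contain no multiples of $p$, so $f_0>k$. If $f_0=p-1$, then $p\mid r-\rho$, and Step 1 proves the claim. Assume $f_0\le p-2$.

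For $k<f<p$, the sequence $\theta_{fr+\rho}$ is a piece of $R_{pr+\sigma}$, of mass $\gamma(\rho+f\ep)-\gamma(\rho+(f-1)\ep)$. If $pq\mid\rho+f_0\ep$, take $f=f_0$, which gives mass $\varphi-1$. Otherwise take $f=f_0+1$. Then $\ep\rho+f$ has a representative modulo $pq$ that lies in $(-q,2q)$ and is $1$ modulo $p$. This is neither $0$ nor $q$, so the mass is $p$.

By \eqref{pair} and \eqref{plateau}, a piece of positive mass cannot be supported in $[r,pr-\varphi)$. Two possibilities remain.
\begin{itemize}
\item $f=1$ and $\rho<\varphi$. Then $f_0=1$, $k=0$ and $pq\mid\rho+\ep$, so $\sigma=\rho=1$.
\item $f=p-1$ and $d=r-\rho<\varphi$. Then $f_0=p-2$ and $d\equiv-\ep\pmod p$. Step 2 forces $p=3$ and $\ep=-1$, so $k=0$ and $\sigma=r-d$. The piece $\theta_{r-2d}$ of $R_{2\sigma}$ has mass $\gamma(1+2d)=-2$, which is impossible.
\end{itemize}

\emph{Step 4: $d<\varphi$.} We may assume $\rho\equiv\ep\pmod{pq}$. Form a graph on the $p$ rows of Lemma \ref{relation}, joining two when their supports meet. The rows in each component sum to zero. One row has mass $1-p$ and the others have mass $1$, so the graph is connected.

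By \eqref{ternary}, if $r\nmid M$ then $R_M$ is supported in the classes $M-1,\dotsc,M-\varphi$ modulo $r$. If rows $a$ and $a+c$ are joined, it follows that $|c\rho-hr|<\varphi$ for some $0\le h\le c<p$. But $c\rho-hr\equiv(c-h)\ep\pmod{pq}$, so in fact $|c\rho-hr|\le p-1$. Following a path from row $0$ to row $1$, we find $d\le(p-1)^2<\varphi$.

Steps 3 and 4 leave only $\sigma=1$ or $\rho=\ep=1$. In both cases $d=1$, so $p=3$ by Step 2, and $\sigma\in\{1,r+1\}$. If $\sigma=r+1$, the piece $\theta_{r+2}$ of $R_{2\sigma}$ has mass $\gamma(3)-\gamma(2)=-3$. Hence $\sigma=1$.
\end{proof}

\subsection{The case $p=3$}

We now have $q\equiv2\pmod3$, $r\ge6q-1$, and $s\equiv\eta\pmod m$ with $\eta=\pm1$, so $s\ge2m-1$. By reflection, multiplying all subscripts by $\eta$ does not affect the flatness of a combination of the $R_N$.

\subsubsection{The fifth prime is small}

The trinomial in the next proof comes from Elder's treatment of order five \cite[Section 10]{Elder}.

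\begin{lem}\label{usmall}
We have $u<qs$.
\end{lem}
\begin{proof}
Suppose $u>qs+m$. Block $0$ of the rows in $(qs,qs+m]$ shows that $R_N+R_{N-1}+R_{N-2}-R_{N-q}$ is flat for all $N$. Since
\[(1+x+x^2-x^q)P_m(x)\equiv1+x^{q+1}-x^{q+3}\pmod{x^{q+4}},\]
its entry at $N-q-4$, for $N>q$, is
\begin{equation}Q_m[N]+Q_m[N-q-1]-Q_m[N-q-3].\label{trinomial}\end{equation}
For $fr\le N<(f+1)r$, equation \eqref{coeff} and reflection give $Q_m[N]=T_N(f)$ if $\ep=1$, and $Q_m[N]=-T_{N+\varphi}(\varphi-1-f)$ if $\ep=-1$. Choose $f$ so that the argument of $T$ is $q+2<\varphi$. Then choose $N\in[fr+q+3,(f+1)r)$ so that the subscript is $q+3$ modulo $3q$. By \eqref{binary}, expression \eqref{trinomial} equals
\[\ep\,(T_{q+3}+T_2-T_0)(q+2)=\ep(-1+0-1),\]
a contradiction.

If $qs<u\le qs+m$, block $1$ of $R^{ms}_u$ shows that $u-s$ and $u-2s$ are prime to $qr$. Block $0$ then has mass $-\Gamma(u-qs)$, which is not $0$ or $1$.
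\end{proof}

\begin{lem}\label{tail}
Let $c\in\{0,1\}$, let $\ell$ be a prime with $(2+c)s<\ell<qs$, and let $k=\lfloor\ell/s\rfloor$. Suppose that the blocks $f\ge c$ of $R^{ms}_\ell$ together form a unit. Then $k\not\equiv1\pmod3$, and $\ell-as$ is prime to $qr$ for $0\le a\le k$. The nonzero block among these has $3c\le f\le k$ and equals $R_{\ell-3cs}$.
\end{lem}
\begin{proof}
Put $G_f=\sum_{a=f}^{\min(f+2,k)}R_{\ell-as}$. Block $f$ is $G_f$, $-G_f$ or $0$ as $f\equiv0,1,2\pmod3$. Lemma \ref{sums} gives the coprimality, and shows that the blocks $f\ge c$ with three terms vanish.

If $k\equiv1$, block $k$ has the impossible mass $-\Gamma(\ell-ks)$. If $k\equiv0$, the nonzero block is $G_k=R_{\ell-ks}$. If $k\equiv2$, it is $-G_{k-1}=R_{\ell-(k-2)s}$, since $G_{k-2}=0$. Finally,
\[R_{\ell-3is}-R_{\ell-3(i+1)s}=G_{3i}-G_{3i+1}=0\qquad(c\le i<\lfloor k/3\rfloor).\qedhere\]
\end{proof}

Taking $\ell=u$ and $c=0$, we see that $R_u$ is a unit. As $q-1\equiv1\pmod3$, we also get $u+s<qs$.

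\subsubsection{The primes just after $u$}

Let $u=u_1<u_2<\dotsb$ be the prime factors of $n$ in $[u,u+s)$. For $m\mid n$ we have, modulo $x^{u+s}$,
\[U\equiv1+x^s+x^{2s}+\sum_ix^{u_i},\qquad V\equiv P(x^s)-\sum_ix^{u_i}.\]
By \eqref{prodR}, the unit attached to $\ell=u_h$ by Lemma \ref{next} is
\begin{equation}R^{ms}_\ell(j)+\sum_{i<h}\bigl(R_{\ell-u_i}(j)-R_{\ell-u_i}(j-u_i)\bigr).\label{later}\end{equation}
Since $u>2s$, the shifted terms miss blocks $0$ and $1$. Block $1$ shows that $\ell-s$ and $\ell-2s$ are prime to $qr$, so block $0$ has mass $\sum_{i<h}\Gamma(\ell-u_i)$. The eight values of $\Gamma$ are nonzero and have distinct absolute values, and all except $1$ are even. No sum of two is $0$ or $1$, so $u_3$ does not exist.

If $v=u_2$ exists, then $\Gamma(v-u)=1$, so $v\not\equiv u\pmod3$ and the unit \eqref{later} lies in block $0$. Block $1$ vanishes, which requires $v>3s$ by Lemma \ref{sums}. Moreover,
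\begin{equation}R^{ms}_v(j)=R_{v-u}(j-u)\qquad(j\ge s).\label{cancel}\end{equation}

Let $X=\{\eta u,\eta v\}$ if $v$ exists and $v<u+m$, and let $X=\{\eta u\}$ otherwise. Take block $0$ of the rows of $n$ in $(v,v+m)$ or in $(u,u+m]$, respectively. These rows precede $u+s$, and they show that
\begin{equation}R_N+R_{N-1}+R_{N-2}+\sum_{z\in X}R_{N-z}\quad\text{is flat}\label{window}\end{equation}
for all $N$, except possibly $N\equiv\eta v\pmod m$ when $|X|=2$. That exceptional residue is not $1$, $2$ or $\eta u$. Since $R_0=-1$ on $[0,D)$, taking $N=e\in\{1,2\}$ yields
\begin{equation}O_e+\sum_{z\in X}R_{e-z}\ge0,\qquad O_1=\delta_0+\delta_{D-1},\quad O_2=\delta_0+\delta_1.\label{spike}\end{equation}

If $|X|=2$, take also $N=\eta u$. The first three terms of \eqref{window} cancel by Lemma \ref{relation}, so $R_{v-u}$ is nonnegative and hence a unit. By \eqref{cancel}, Lemma \ref{tail} applies to $v$ with $c=1$. Thus
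\begin{equation}R_{v-3s}=\delta_{j_1},\qquad R_{v-u}=\delta_{j_2},\qquad fs+j_1=u+j_2\quad\text{for some }3\le f<q.\label{positions}\end{equation}

\subsubsection{Locating the residues}

Call $N$ \emph{small} if $N\equiv\pm N_0\pmod m$, where $0<N_0<2r$, $(N_0,qr)=1$, and $N_0$ is congruent modulo $3q$ to an integer in $(-q,q)$. Call it \emph{inner} if $N_0<r$ and \emph{outer} otherwise, and call the sign in $\pm N_0$ its sign.

Subscripts of unit rows are small by Lemma \ref{ternaryunit}. If $N$ is small and a neighbor $N\pm1$ is prime to $qr$, that neighbor is small, with the same type and sign. Start from $\eta u$, and from $\eta(v-3s)$ when $|X|=2$. Lemma \ref{tail} then shows that, for each $z\in X$, the residues $1-z$ and $2-z$ are small and share their type and sign. We say that $z$ has this type.

By \eqref{binary}, \eqref{theta} and reflection, the rows with small subscripts are as follows.
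\begin{itemize}
\item An inner row is supported on a pair of adjacent positions, its \emph{site}. Its entries there are $(1,0)$, $(0,1)$ or $(-1,-1)$ as $N\equiv1,2,0\pmod3$. For positive sign the site is $\{3qc,3qc+1\}$ if $0<N_0-3qc<q$, and $\{3qc+q,3qc+q+1\}$ if $2q<N_0-3qc<3q$. Negative sign gives the mirror image. Two sites are equal or disjoint, and the site is $\{0,1\}$ exactly when $N\in(0,q)$ modulo $m$.
\item An outer row of positive sign is $\theta_{N_0-r}+\theta_{N_0}$, supported in $[0,2r)$. Since $D>4r$, it is disjoint from the outer rows of negative sign. Its second piece avoids $0$, $1$ and $D-1$, as does the mirror image of that piece.
\item For an outer row with $3\mid N_0$, the first piece is a unit, and the second is nonpositive of mass $-3$.
\item For an outer row with $N_0\equiv-\ep\pmod3$, there are two options. Either $N_0$ and $N_0-r$ lie in one cell and the row is a unit, or $q\mid N_0-r$ and the first piece has mass $1-q\le-4$.
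\end{itemize}

Suppose some $z\in X$ is outer, and use \eqref{spike} with $e\equiv z\pmod3$. The piece of mass $-3$ in $R_{e-z}$ can be offset only by a second element $z'\in X$ for which $e-z'$ is outer of the same sign. The roles of $z$ and $z'$ are then symmetric, and exchanging them negates $e-z'\equiv z-z'\pmod3$. So we may assume that $e-z'$ has $N_0\equiv-\ep\pmod3$. If $R_{e-z'}$ is a unit, it cannot offset mass $-3$. Otherwise it has a piece of mass at most $-4$, whereas the positive entries of $O_e$ and $R_{e-z}$ total only $3$. Both options contradict \eqref{spike}, so every element of $X$ is inner.

\emph{Case 1: $X=\{z\}$.} For $e\equiv z\pmod3$, $O_e$ must cover the entries $(-1,-1)$ of $R_{e-z}$. So $e=2$ and the site is $\{0,1\}$. Reducing modulo $m$, we may take $-q<z<0$ with $z\equiv2\pmod3$. By \eqref{S}, $R_M(1)=\chi(M-2)-\chi(M)$ for $0<M<r$. At $M=q,\ q-1,\ q-2,\ q-z$ this equals $0,0,-1,-1$. So \eqref{window} fails at $N=q$.

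\emph{Case 2: $X=\{z_1,z_2\}$ with $z_i\equiv i\pmod3$.} In \eqref{spike} with $e=2$, the row $R_{2-z_1}$ occupies the first position of a site. The second position of the site of $R_{2-z_2}$ must therefore be covered by $O_2$, so that site is $\{0,1\}$. With $e=1$, both $R_{1-z_2}$ and $\delta_{D-1}$ occupy second positions. So the site of $R_{1-z_1}$ is also $\{0,1\}$.

Hence $\eta u$ and $\eta v$ both lie in $(-q,0)$ modulo $m$. So does $\eta(v-3s)$, because $v-s$, $v-2s$ and $v-3s$ are prime to $q$. In \eqref{positions} we then have $j_1,j_2\in\{0,1,D-2,D-1\}$, so $|u-fs|$ is at most $1$ or lies in $[D-3,D-1]$. On the other hand, $\eta(u-fs)\equiv\eta u-f$ lies in $(-2q,-4]$ modulo $m$. These statements are incompatible, since $D-3>2q$ and $m-D>2q$.

Thus $n$ is not tame, and Theorem \ref{five} follows from Proposition \ref{basic}(iii).\qed

\subsection{The classification and an open question}

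\begin{cor}
Let $n>1$ be odd and squarefree, and let $t\equiv\pm1\pmod n$ be an odd prime. The following are equivalent.
\begin{enumerate}[(i)]
\item $\Phi_{nt}(x)$ is flat.
\item Every power of $x$ has a flat remainder modulo $\Phi_n(x)$.
\item Either $n$ has at most two prime factors, or $n=pqr$ with $p<q<r$, $q\equiv-1\pmod p$ and $r\equiv\pm1\pmod{pq}$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorems \ref{four} and \ref{five}, with the flatness of binary polynomials and Kaplan's theorem quoted in the introduction, show that (i) and (iii) are equivalent. The link with (ii) is Elder's observation \cite[Section 7]{Elder}. In the notation of Proposition \ref{basic}, for $j\ge0$,
\[\mu(n)\sum_kW_{j+k}(k)x^k=x^{-j}\Bigl(1-\Phi_n(x)\sum_{0\le i<j}\psi(i)x^i\Bigr)\]
is the remainder of $x^{-j}$. So (ii) says exactly that $n$ is tame.
\end{proof}

For other residues of $t$, the first expression in \eqref{coeff} still holds. However, the masses of the corresponding rows are no longer given by a logarithmic derivative, and our argument does not apply. A positive answer to the following would prove both of Elder's conjectures above whenever the largest prime exceeds the product of the others.

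\begin{ques}
If $\Phi_{nt}(x)$ is flat for some prime $t>n$, must $n$ be tame?
\end{ques}

\end{document}
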